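\documentclass[11pt,reqno,oneside]{amsart}
\usepackage{amsfonts,amssymb,amsmath,fullpage}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ques}[thm]{Question}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\def\leq{\leqslant}
\def\geq{\geqslant}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\pa}{{\bullet}}
\newcommand{\ho}{{\circ}}
\numberwithin{equation}{section}

\title{Inhomogeneous $q$-Whittaker Polynomials: Log-concavity and Correlation Inequalities}
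\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that $q$-Whittaker polynomials, and their inhomogeneous versions in an explicit range of parameters, are log-concave in the indexing partition: for $0\leq q<1$ their values satisfy the inequalities of Okounkov and of Lam, Postnikov and Pylyavskyy. Consequently, $q$-Whittaker measures and the law of $q$-TASEP are jointly log-concave and satisfy the FKG lattice condition, although the underlying lattice model does not. The proof is a maximum principle for the Hamiltonian. It also yields the lattice condition for the leading eigenvector of the six-vertex model for every $\Delta\leq1$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\subsection{Log-concavity of Schur polynomials}
Schur polynomials $s_\lambda$ satisfy inequalities as well as identities. For vectors in $\Z^n$, write $(\nu,\rho)\preceq(\lambda,\mu)$ if
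\[
\nu+\rho=\lambda+\mu\quad\text{and}\quad
\nu_i-\nu_j\ \text{lies weakly between}\ \lambda_i-\lambda_j\ \text{and}\ \mu_i-\mu_j\ \text{for all}\ i,j.
\]
The two basic examples, in which all operations are coordinatewise, are
\begin{equation}\label{eq:pairs}
(\nu,\rho)=(\lambda\vee\mu,\ \lambda\wedge\mu)
\qquad\text{and}\qquad
(\nu,\rho)=\left(\left\lceil\tfrac{\lambda+\mu}{2}\right\rceil,\ \left\lfloor\tfrac{\lambda+\mu}{2}\right\rfloor\right).
\end{equation}
Okounkov~\cite{Ok} showed that $s_{(\lambda+\mu)/2}^2-s_\lambda s_\mu$ has non-negative coefficients when the midpoint is integral. Lam, Postnikov and Pylyavskyy~\cite{LPP} proved that $s_\nu s_\rho-s_\lambda s_\mu$ is Schur positive for both pairs~\eqref{eq:pairs}, and Speyer~\cite{Sp} proved their conjecture that this holds whenever $(\nu,\rho)\preceq(\lambda,\mu)$.

At positive variables these inequalities become statements about random partitions. The first pair gives the \textbf{FKG lattice condition}, and hence correlation inequalities. The second gives a form of \textbf{log-concavity} that passes to marginals, which Baslingker, Krishnapur and Madiman~\cite{BKM} applied to Schur measures and last passage percolation.

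\subsection{$q$-Whittaker polynomials}
The \textbf{$q$-Whittaker polynomials} $W_\lambda$ deform $s_\lambda$ away from the free fermion point. The associated measures~\cite{BC1} govern $q$-TASEP and $q$-PushTASEP~\cite{BP}, two basic particle systems in the Kardar--Parisi--Zhang class. Their \textbf{inhomogeneous} versions $\ff_\lambda$, a special case of the polynomials of Borodin and Korotkikh~\cite{BK}, were studied by Gunna, Wheeler and Zinn-Justin~\cite{GWZ}. They depend on parameters $u_1,u_2,\dots$, and they reduce to $W_\lambda$ at $\mathbf u=\mathbf 0$ and to Grothendieck polynomials at $q=0$.

Much less is known about inequalities for these deformations. Das, Liao and Mucciconi derived log-concavity for $q$-deformed polynuclear growth from the Schur case, but only after adding an independent random shift~\cite{DLM1}. In~\cite{DLM2} they obtained an approximate version for the stochastic six-vertex model, and pointed to exact log-concavity of Hall--Littlewood polynomials as a challenge.

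\subsection{Lattice models}
Some of the Schur inequalities have a simple explanation. The weight of a Gelfand--Tsetlin pattern satisfies them for the pairs~\eqref{eq:pairs}, and summation preserves them. This explanation breaks down for every $0<q<1$. The weight of a pattern then contains a strictly log-convex factor for each pair of neighbours in a row, and so it violates the lattice condition. A related failure of monotonicity was found for Hall--Littlewood processes by Corwin and Dimitrov~\cite{CD}. Similarly, the direct proof of the lattice condition for the six-vertex height function requires $c\geq\max(a,b)$~\cite[Proposition~5.1]{GP}, which forces $\Delta=(a^2+b^2-c^2)/2ab\leq\frac12$.

\subsection{Main objectives}
We address the following question.
\begin{ques}
Can a partition function be log-concave in its boundary data when the Boltzmann weights that define it are not?
\end{ques}
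For $\ff_\lambda$ the answer is yes. Fix $0\leq q<1$ and real numbers $u_1,\dots,u_{n-1}$. Call $x\geq0$ \emph{admissible} if
\begin{equation}\label{eq:adm}
1-u_jx\ \geq\ q\,(1-u_ix)\qquad\text{for all }1\leq i\leq j\leq n-1.
\end{equation}
The case $i=j$ says that $u_jx\leq1$. If the $u_i$ are equal, or weakly decreasing, there is no further condition. If $\mathbf u=\mathbf 0$, every $x\geq0$ is admissible.

\begin{thm*}[Theorem~\ref{thm:main}]
Let $x_1,\dots,x_n$ be admissible. For partitions with at most $n$ parts such that $(\nu,\rho)\preceq(\lambda,\mu)$,
\[
\ff_\lambda(x_1,\dots,x_n)\,\ff_\mu(x_1,\dots,x_n)\ \leq\ \ff_\nu(x_1,\dots,x_n)\,\ff_\rho(x_1,\dots,x_n).
\]
\end{thm*}

We also show that $\ff_\lambda/\ff_\mu$ increases with each variable when $\mu\subseteq\lambda$. These results have the following consequences.
\begin{enumerate}
\item The $q$-Whittaker measure with arbitrary positive variables is jointly log-concave, satisfies the FKG lattice condition, and is stochastically increasing in its variables (Theorem~\ref{thm:measure}).
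\item For $q$-TASEP with step initial data and arbitrary speeds, the joint law of the particles at any fixed time is log-concave and satisfies the lattice condition (Theorem~\ref{thm:tasep}).
\item The Tracy--Widom limit theorem for $q$-TASEP holds for individual point probabilities and for all moments (Corollary~\ref{cor:llt}).
\end{enumerate}
Our method also applies to the six-vertex model on a cylinder.

\begin{thm*}[Theorem~\ref{thm:6v}]
For every $\Delta\leq1$, the leading eigenvector of the six-vertex transfer matrix in each particle number sector is a log-concave function of the heights and satisfies the FKG lattice condition.
\end{thm*}

This vector is the ground state of the XXZ chain. The bound on $\Delta$ is sharp, and the range $\frac12<\Delta<1$ lies beyond the direct argument.

These are inequalities between values, and we make no claim of Schur positivity. They concern one row of the lattice and not the whole configuration. We have not been able to extend them to Macdonald polynomials; see Remark~\ref{rmk:mac}.

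\subsection{Local inequalities and the Hamiltonian}
We obtain $\ff_\lambda$ as the long-time limit of a monomial evolving under the Hamiltonian of the model, and show that the evolution preserves log-concavity. This strategy goes back to Brascamp and Lieb~\cite{BL}. The way we carry it out, by examining an inequality at the moment it becomes an equality, is modelled on the maximum principles of Korevaar~\cite{Ko} and Hamilton~\cite{Ha}.

The difficulty is that the lattice condition does not propagate by itself. Its time derivative involves an inequality in the \emph{opposite} direction, which limits how concave the function can be. The derivative of that inequality involves a third one, which is linear. The main point of the paper is that these three inequalities form a closed system.

\subsection{Layout of the paper}
Section~\ref{sec:tools} collects the general tools. In Section~\ref{sec:whit} we prove the inequalities for $\ff_\lambda$ and list their degenerations. Section~\ref{sec:measures} contains the probabilistic consequences, and Section~\ref{sec:6v} treats the six-vertex model. The eigenrelation for $\ff_\lambda$ is verified in the appendix.

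\section{The maximum principle}\label{sec:tools}
\subsection{Squares}
Let $e_i$ be the unit vectors and $\one=\sum_ie_i$. Let $\cD\subseteq\Z^n$ be cut out by inequalities of the form $\lambda_i-\lambda_j\geq\text{const}$, so that it is closed under $\vee$, $\wedge$ and translation by $\pm\one$. Assume that any $\mu\leq\lambda$ in $\cD$ are joined by an increasing chain of unit steps in $\cD$. An example is the set of signatures
\[
\cS_n=\{\lambda\in\Z^n:\lambda_1\geq\cdots\geq\lambda_n\},
\]
where one may always raise the first coordinate in which $\mu$ and $\lambda$ differ.

\begin{lem}\label{lem:squares}
Let $h:\cD\to(0,\infty)$ be such that $h(\lambda+\one)/h(\lambda)$ is constant, and suppose that
\begin{equation}\label{eq:square}
h(\lambda+e_j)\,h(\lambda+e_k)\leq h(\lambda)\,h(\lambda+e_j+e_k)
\end{equation}
whenever $j\neq k$ and all four points lie in $\cD$. If $\lambda,\mu\in\cD$ and $(\nu,\rho)\preceq(\lambda,\mu)$, then $\nu,\rho\in\cD$ and $h(\lambda)h(\mu)\leq h(\nu)h(\rho)$.
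\end{lem}

This belongs to the theory of $L$-concave functions~\cite{Mu}. We include the short proof.

\begin{proof}
Choose chains from $\lambda\wedge\mu$ to $\lambda$ and to $\mu$. The joins of their elements form a grid of unit squares, and multiplying~\eqref{eq:square} over this grid gives
\begin{equation}\label{eq:lattice}
h(\lambda)h(\mu)\leq h(\lambda\vee\mu)h(\lambda\wedge\mu).
\end{equation}
For $A\subseteq B$, apply~\eqref{eq:lattice} to $\kappa+\one$ and $\kappa+\one_A+\one_B$. After translating, we obtain
\begin{equation}\label{eq:nested}
h(\kappa)\,h(\kappa+\one_A+\one_B)\leq h(\kappa+\one_A)\,h(\kappa+\one_B).
\end{equation}

Now put $\alpha=\nu-\lambda$ and $\beta=\mu-\nu$, so that $\rho=\lambda+\beta$. The hypothesis says that $(\alpha_i-\alpha_j)(\beta_i-\beta_j)\geq0$ for all $i,j$. The coordinates can therefore be ordered so that both vectors are weakly decreasing. Modulo $\one$, each is then a sum of indicator vectors of initial segments. Adding any of these summands moves a given difference of coordinates in the same direction. Hence every point $\lambda+\alpha'+\beta'$, with $\alpha',\beta'$ partial sums, has its differences between those of $\lambda$ and $\mu$, and lies in $\cD$. Multiplying~\eqref{eq:nested} over this second grid proves the lemma.
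\end{proof}

\subsection{Marginals}
\begin{defn}\label{def:lc}
A function $f:\Z^n\to[0,\infty)$ is \emph{log-concave} if $f(\lambda)f(\mu)\leq f(\nu)f(\rho)$ for all $\lambda,\mu$ and for both pairs~\eqref{eq:pairs}.
\end{defn}

Thus the lattice condition is part of our definition, and for $n=1$ we recover log-concave sequences without internal zeros. Products and pointwise limits of log-concave functions are log-concave.

For either pair~\eqref{eq:pairs}, non-negative functions with $f_1(\lambda)f_2(\mu)\leq f_3(\nu)f_4(\rho)$ for all $\lambda,\mu$ satisfy
\[
\Big(\sum f_1\Big)\Big(\sum f_2\Big)\leq\Big(\sum f_3\Big)\Big(\sum f_4\Big).
\]
This is due to Ahlswede and Daykin for the first pair, and to Halikias, Klartag and Slomka for the second~\cite[Theorems~1.1 and~1.2]{HKS}. Applying it to slices of a single function, as in~\cite{BKM}, shows that \emph{every coordinate marginal of a log-concave probability measure is log-concave}. The FKG inequality~\cite{FKG} says that bounded increasing functions are positively correlated under such a measure.

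\subsection{Propagation of inequalities}
\begin{lem}\label{lem:max}
Consider a family of $C^1$ functions $G$ on $[0,t_0]$, with uniformly bounded derivatives and with $G(0)\geq0$. Put $\delta(t)=\sup_G\max(-G(t),0)$. Suppose that $\dot G(t)\geq-C\delta(t)$ whenever $G(t)<0$, where $C$ is independent of $G$ and $t$. Then every $G$ is non-negative.
\end{lem}
\begin{proof}
The function $\delta$ is Lipschitz and $\delta(0)=0$. Integrating from the last zero of $G$ gives $\delta(t)\leq C\int_0^t\delta$, so $\delta=0$ by Gr\"onwall's inequality.
\end{proof}

When using this lemma we write $X\gtrsim Y$ for $X\geq Y-C\delta$, and $X\approx Y$ for $|X-Y|\leq C\delta$, with a uniform constant $C$. Every member of the family is $\gtrsim0$, and a negative member is $\approx0$. All our quantities are uniformly bounded, so sums and products of quantities $\gtrsim0$ are again $\gtrsim0$. In each case we must show that $G\approx0$ implies $\dot G\gtrsim0$.

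\section{Family of \texorpdfstring{$q$}{q}-Whittaker polynomials}\label{sec:whit}
We first recall the polynomials $\ff_\lambda$ and express them as limits of an evolution. We then show that three inequalities are preserved by this evolution.

\subsection{Lattice model}
Write $(a;q)_k=\prod_{i=0}^{k-1}(1-aq^i)$. In the model of~\cite[Section~4]{GWZ} at $v=0$, a vertex whose bottom, left, top and right edges carry $a,b,c,d$ particles has weight
\[
\one_{a+b=c+d}\,\one_{b\leq c}\;x^d\,(ux;q)_{c-b}\binom{a}{c-b}_q .
\]
For $\lambda\in\cS_n$ and $\mu\in\cS_{n-1}$ with $\lambda_i\geq\mu_i\geq\lambda_{i+1}$, one row therefore contributes
\begin{equation}\label{eq:kernel}
K_x(\lambda,\mu)=x^{|\lambda|-|\mu|}\prod_{i=1}^{n-1}(u_ix;q)_{\mu_i-\lambda_{i+1}}\,
\frac{(q;q)_{\lambda_i-\lambda_{i+1}}}{(q;q)_{\lambda_i-\mu_i}\,(q;q)_{\mu_i-\lambda_{i+1}}}.
\end{equation}
We set $K_x=0$ on other pairs. The polynomials are determined by $\ff_{(k)}(x_1)=x_1^k$ and
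\begin{equation}\label{eq:branch}
\ff_\lambda(x_1,\dots,x_n)=\sum_{\mu\in\cS_{n-1}}K_{x_n}(\lambda,\mu)\,\ff_\mu(x_1,\dots,x_{n-1}).
\end{equation}
They are symmetric by the Yang--Baxter equation~\cite[Section~4]{GWZ}. Formula~\eqref{eq:branch} makes sense for all signatures, and $\ff_{\lambda+\one}=x_1\cdots x_n\,\ff_\lambda$. The log-convex factor mentioned in the introduction is $(q;q)_{\lambda_i-\lambda_{i+1}}$.

Until the proof of Theorem~\ref{thm:main} we assume that $n\geq2$, that $0<q<1$, and that the variables are admissible and satisfy
\begin{equation}\label{eq:generic}
x_1>\cdots>x_n>0,\qquad u_ix_k<1\quad\text{for all }i,k.
\end{equation}
The parameter $u_n$ does not occur in~\eqref{eq:branch}, and we set $u_n=u_{n-1}$.

\subsection{The Hamiltonian}
Put
\[
b_i(\lambda)=q^{\lambda_i-\lambda_{i+1}}\quad(1\leq i<n),\qquad b_0=b_n=0,\qquad a_i=1-b_i.
\]
Call $i\in\{1,\dots,n\}$ \emph{free} at $\lambda$ if $\lambda-e_i\in\cS_n$, that is, if $a_i\neq0$. Write $T_if(\lambda)=f(\lambda-e_i)$ and $D_i=T_i-1$. Here and below, a term with coefficient zero is omitted even when its other factors are undefined. Define
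\[
\HH=\sum_{i=1}^na_i\,(T_i-u_i).
\]
At $\mathbf u=\mathbf 0$ this is a Hamiltonian of the $q$-Toda chain, for which the next statement is well known~\cite{GLO}.

\begin{prop}\label{prop:eigen}
As a function of $\lambda$, the polynomial $\ff_\lambda(x_1,\dots,x_n)$ is an eigenfunction of $\HH$ with eigenvalue $\varepsilon=\sum_i(x_i^{-1}-u_i)$.
\end{prop}
\begin{proof}
The computation is given in Appendix~\ref{sec:app}.
\end{proof}

Conjugating by the monomial $x^\lambda$ gives
\[
x^{-\lambda}(\HH-\varepsilon)\,x^\lambda=\sum_ia_ix_i^{-1}D_i-V,\qquad
V=\sum_{i<n}b_i\,(x_i^{-1}-u_i)>0.
\]
This is the bounded generator of a random walk killed at rate $V$. Let $P_t$ be its semigroup on $\ell^\infty(\cS_n)$, and put
\[
h_t(\lambda)=e^{\varepsilon t}x^\lambda\,(P_t1)(\lambda),
\qquad\text{so that}\qquad
\dot h=\HH h,\quad h_0(\lambda)=x^\lambda.
\]
The following is a discrete version of the description of Whittaker functions as survival probabilities~\cite{Ka}.

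\begin{prop}\label{prop:limit}
There is a constant $c>0$ such that $\ff_\lambda=c\lim_{t\to\infty}e^{-\varepsilon t}h_t(\lambda)>0$ for all $\lambda\in\cS_n$.
\end{prop}
\begin{proof}
Iterate~\eqref{eq:branch} to get a sum over patterns $\lambda^{(1)},\dots,\lambda^{(n)}=\lambda$, and put $d_{ik}=\lambda^{(k)}_i-\lambda^{(k-1)}_i$ for $i<k$. Each pattern contributes $x^\lambda\prod_{i<k}(x_k/x_i)^{d_{ik}}$ times a positive coefficient, and these coefficients are uniformly bounded. For fixed $(d_{ik})$ the coefficient tends to $\prod_{i<k}(u_ix_k;q)_\infty/(q;q)_{d_{ik}}$ as all the gaps $\lambda_i-\lambda_{i+1}$ tend to infinity. By dominated convergence, $g=x^{-\lambda}\ff_\lambda$ is bounded and has a limit $c>0$ in this regime.

On the set where some gap is at most a given number, $V$ is bounded away from zero. So for every $\gamma>0$ there is a constant $C_\gamma$ with $|g-c|\leq\gamma+C_\gamma V$. Proposition~\ref{prop:eigen} gives $P_tg=g$, whence
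\[
|g-cP_t1|\leq\gamma+C_\gamma P_tV.
\]
Finally, $\partial_tP_t1=-P_tV$. Thus $P_t1$ decreases to a limit and $\int_0^\infty P_tV\,dt\leq1$. For each $\lambda$, let $t\to\infty$ along a sequence on which $P_tV(\lambda)\to0$, and then let $\gamma\to0$.
\end{proof}

\subsection{Three inequalities}
For $h=h_t$ and $i$ free, put
\[
r_i=\frac{T_ih}{h},\qquad s_i=r_i-u_i,\qquad E_i=a_is_i.
\]
Put $E_i=0$ if $i$ is not free, and $E=\sum_iE_i$. The evolution reads
\begin{equation}\label{eq:evol}
\partial_t\log h=E,\qquad \dot r_j=r_j\,D_jE.
\end{equation}
Since $e^{-t\sup V}\leq P_t1\leq1$, the $r_i$ are bounded above and away from zero on any finite time interval, uniformly in $\lambda$. For distinct free $i,j$ we have $r_j\,T_jr_i=r_i\,T_ir_j$, or equivalently
\begin{equation}\label{eq:swap}
r_j\,D_jr_i=r_i\,D_ir_j.
\end{equation}

\begin{prop}\label{prop:three}
The following hold for all $t\geq0$ and all $\lambda\in\cS_n$:
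\begin{align*}
&\mathrm{(A)} & s_j&\geq0\quad\text{and}\quad q^{\lambda_j}s_j\geq q^{\lambda_k}s_k
&&\text{if $j$ is free, and $k<j$ is free,}\\
&\mathrm{(B)} & T_js_j&\geq q\,s_j
&&\text{if }\lambda-2e_j\in\cS_n,\\
&\mathrm{(C)} & D_jD_k\log h&\geq0
&&\text{if $j\neq k$ are free.}
\end{align*}
\end{prop}

Inequality (C) is~\eqref{eq:square}, and it is equivalent to $D_kr_j\geq0$.

\begin{proof}
At $t=0$ we have $s_j=x_j^{-1}-u_j>0$, so (B) and (C) hold. If $k<j$ is free, then $\lambda_k\geq\lambda_j+1$, and admissibility gives
\[
s_j\geq x_k^{-1}-u_j\geq q\,(x_k^{-1}-u_k)=q\,s_k.
\]
So (A) holds at $t=0$ as well.

\medskip
\noindent\emph{Propagation of \textup{(A)}.}
For free $j$, put $\phi_j=(T_j-u_j)h$, and let $U=\sum_ia_iu_i$. The shift $T_j$ changes only two of the $a_i$: it sends $a_j$ to $1-b_j/q$, and it increases $a_{j-1}$ by $(1-q)b_{j-1}$. Applying $T_j-u_j$ to $\dot h=\sum_ia_i\phi_i$ therefore gives
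\[
\dot\phi_j=\sum_{i\neq j}a_iT_i\phi_j+(1-b_j/q)\,T_j\phi_j+(1-q)\,b_{j-1}T_j\phi_{j-1}-U\phi_j.
\]
In terms of $\Phi_j=q^{\lambda_j}\phi_j$ and $\Phi_0=0$, this is
\[
\dot\Phi_j=\sum_{i\neq j}a_iT_i\Phi_j+(q-b_j)\,T_j\Phi_j+(1-q)\,T_j\Phi_{j-1}-U\Phi_j.
\]
Let $\Psi_{jk}=\Phi_j-\Phi_k$, where $j\geq k$ and each index is free or zero. Using $a_i=(q-b_i)+(1-q)$, we find for $j>k$ that
\begin{multline*}
\dot\Psi_{jk}=\sum_{i\neq j,k}a_iT_i\Psi_{jk}
+(q-b_j)\,T_j\Psi_{jk}+(1-q)\,T_j\Psi_{j-1,k}\\
+(q-b_k)\,T_k\Psi_{jk}+(1-q)\,T_k\Psi_{j,k-1}-U\Psi_{jk},
\end{multline*}
where the two terms containing $T_k$ are absent if $k=0$. For free $i$, the coefficient $q-b_i$ is non-negative, and it vanishes when $i$ is not free at $\lambda-e_i$. Moreover, $i-1$ is free or zero at $\lambda-e_i$. We thus have a closed linear system with non-negative off-diagonal coefficients. Lemma~\ref{lem:max}, applied to the functions $x^{-\lambda}\Psi_{jk}(\lambda)$, proves (A).

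\medskip
We now apply Lemma~\ref{lem:max} to a single family, consisting of all the functions $T_js_j-qs_j$ from (B) and all the functions $D_jD_k\log h$ from (C).

\medskip
\noindent\emph{Propagation of \textup{(B)}.}
Suppose that $G=T_js_j-qs_j\approx0$ at $\lambda$. For a function $f$, write $f^{(p)}=f(\lambda-pe_j)$. Put $\rho_0=r_j^{(0)}$, $\rho_1=r_j^{(1)}$ and $\sigma=s_j^{(0)}$. Then
\begin{equation}\label{eq:tight}
s_j^{(1)}\approx q\sigma,\qquad \rho_0-\rho_1\approx(1-q)\sigma\geq0.
\end{equation}
By~\eqref{eq:evol},
\[
\dot G=\sum_i\cL E_i,\qquad\text{where}\quad
\cL f=\rho_1\big(f^{(2)}-f^{(1)}\big)-q\rho_0\big(f^{(1)}-f^{(0)}\big).
\]

If $i\neq j$ is free, then~\eqref{eq:swap} gives
\begin{equation}\label{eq:far}
\cL r_i=r_i^{(1)}D_i\rho_1-q\,r_i^{(0)}D_i\rho_0
=r_i^{(1)}\,D_iG+q\big(r_i^{(1)}-r_i^{(0)}\big)D_i\rho_0\gtrsim0.
\end{equation}
Indeed, $D_iG\gtrsim0$ by (B) at $\lambda-e_i$, and both factors of the last product are $\gtrsim0$ by (C). For $i\notin\{j-1,j\}$ the coefficient $a_i$ is the same at all three points, so $\cL E_i=a_i\cL r_i\gtrsim0$.

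For $i=j$ we have
\[
E_j^{(0)}=(1-b_j)\sigma,\qquad E_j^{(1)}\approx(q-b_j)\sigma,\qquad E_j^{(2)}\gtrsim(q^2-b_j)\sigma.
\]
The last relation follows from (B) at $\lambda-e_j$, unless $b_j=q^2$, in which case both sides vanish. Hence
\begin{equation}\label{eq:self}
\cL E_j\gtrsim q(1-q)(\rho_0-\rho_1)\,\sigma.
\end{equation}
This completes the step if $j=1$.

If $j>1$, write $b=b_{j-1}(\lambda)$ and $\tau_p=s_{j-1}^{(p)}$, so that $E_{j-1}^{(p)}=(1-q^pb)\tau_p$. Rearranging,
\[
\cL E_{j-1}=(1-b)\,\cL r_{j-1}+(1-q^2)\,b\rho_1(\tau_2-\tau_1)-q(1-q)(\rho_0-\rho_1)\,b\tau_1.
\]
The first term is $\gtrsim0$ by~\eqref{eq:far}, or is absent if $b=1$. The second is $\gtrsim0$ by (C) at $\lambda-e_j$. Together with~\eqref{eq:self}, this gives
\[
\dot G\gtrsim q(1-q)(\rho_0-\rho_1)(\sigma-b\tau_1).
\]
Inequality (A) at $\lambda-e_j$ says that $s_j^{(1)}\geq qb\tau_1$. By~\eqref{eq:tight}, the last two factors are therefore $\gtrsim0$, and so $\dot G\gtrsim0$.

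\medskip
\noindent\emph{Propagation of \textup{(C)}.}
Suppose that $G=D_jD_k\log h\approx0$ at $\lambda$, so that $D_kr_j\approx0$ and $D_jr_k\approx0$. We show that every term of $\dot G=\sum_iD_jD_kE_i$ is $\gtrsim0$.

Let $i\notin\{j,k\}$. If $i$ is free, then $D_jD_k\log r_i=D_iG\gtrsim0$, which gives
\begin{equation}\label{eq:cross}
D_jD_kr_i\gtrsim\frac{(D_jr_i)(D_kr_i)}{r_i}\gtrsim0.
\end{equation}
At most one of the two shifts changes $a_i$, and by symmetry we may assume that $T_k$ does not. Then
\[
D_jD_kE_i=a_i\,D_jD_kr_i+(D_ja_i)\,T_jD_kr_i\gtrsim0,
\]
by~\eqref{eq:cross}, the inequality $D_ja_i\geq0$, and (C) at $\lambda-e_j$.

Let $i=j$. If $k\neq j+1$, then
\[
D_jD_kE_j=(T_ja_j)\,T_jD_kr_j-a_j\,D_kr_j.
\]
The first term is $\gtrsim0$ by (C) and the second is $\approx0$. If $k=j+1$, then $D_kE_j=a_jD_kr_j+(1-q)b_j\,T_ks_j$, which produces the additional term
\[
(1-q)\,q^{-1}b_j\;T_k\big(T_js_j-qs_j\big).
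\]
This is $\gtrsim0$ by (B) at $\lambda-e_k$. The case $i=k$ is symmetric.

Lemma~\ref{lem:max} now gives (B) and (C) on every finite time interval.
\end{proof}

The same method compares two solutions.

\begin{prop}\label{prop:compare}
Let $x'$ be a second set of admissible variables satisfying~\eqref{eq:generic}, with $x_k\leq x'_k$ for all $k$. Let $r'_j$ be the ratios of the corresponding solution. Then $r_j\geq r'_j$ at all times.
\end{prop}
\begin{proof}
Apply Lemma~\ref{lem:max} to the functions $G=\log r_j-\log r'_j$, which are non-negative at $t=0$. We have $\dot G=D_jE-D_jE'$, and by~\eqref{eq:swap},
\[
D_jE=\sum_{i\neq j}a_i\frac{r_i}{r_j}\,D_ir_j+(1-q)\,b_{j-1}T_js_{j-1}+(T_ja_j)\,T_js_j-a_js_j.
\]
If $r_j\approx r'_j$, then $r_i\gtrsim r_i'$ and $D_ir_j\gtrsim D_ir'_j\geq0$, the last inequality being (C). So each term is $\gtrsim$ its primed counterpart.
\end{proof}

\begin{thm}\label{thm:main}
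Let $0\leq q<1$, and let $x=(x_1,\dots,x_n)$ consist of admissible variables. The following hold for partitions with at most $n$ parts.
\begin{enumerate}
\item If $(\nu,\rho)\preceq(\lambda,\mu)$, then $\ff_\lambda(x)\,\ff_\mu(x)\leq\ff_\nu(x)\,\ff_\rho(x)$.
\item If $\mu\subseteq\lambda$, and $x'_k\geq x_k$ are admissible, then $\ff_\lambda(x)\,\ff_\mu(x')\leq\ff_\lambda(x')\,\ff_\mu(x)$.
\end{enumerate}
\end{thm}
\begin{proof}
The case $n=1$ is immediate. Suppose first that $q>0$ and that~\eqref{eq:generic} holds. By Proposition~\ref{prop:limit}, inequality (C) passes from $h_t$ to $\ff$, and Lemma~\ref{lem:squares} gives (1). Proposition~\ref{prop:compare} also passes to the limit, and multiplying it along a chain from $\mu$ to $\lambda$ gives (2).

In general, use symmetry to sort both $x$ and $x'$ in decreasing order. This preserves the inequalities $x_k\leq x_k'$. Choose small numbers $\xi_1>\cdots>\xi_n>0$, and replace $x$ by $(1-\gamma)x+\gamma\xi$ with $0<\gamma<1$, and likewise $x'$. The conditions~\eqref{eq:adm} are linear and are strict near zero, so the new variables satisfy them strictly and satisfy~\eqref{eq:generic}. If $q=0$, they remain admissible for small positive $q$. The theorem follows by continuity.
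\end{proof}

\begin{ex}
In two variables,
\[
\ff_{(1)}^2-\ff_{(2)}\,\ff_\varnothing=(1-q)\,x_1x_2\,(1-u_1x_1)(1-u_1x_2).
\]
Thus (1) can fail if $q>1$, or if one variable violates $u_1x\leq1$. We do not know whether the conditions~\eqref{eq:adm} with $i<j$ are needed.
\end{ex}

\subsection{Degenerations}
\subsubsection{$q$-Whittaker polynomials}
At $\mathbf u=\mathbf 0$ the theorem holds for all non-negative variables. Inequality (B) also survives the limit, and we obtain the two-sided bound
\[
q\,W_\lambda^2\ \leq\ W_{\lambda+e_j}W_{\lambda-e_j}\ \leq\ W_\lambda^2
\]
whenever $\lambda\pm e_j$ are partitions. Inequality (A) becomes a numerical form of the known monotonicity of Kostka--Foulkes polynomials in the dominance order; see~\cite{GaP}.

\subsubsection{Grothendieck polynomials}
At $q=0$ and $u_i=\beta$, the theorem applies to the Grothendieck polynomials $G_\lambda$ whenever $x_k\geq0$ and $\beta x_k\leq1$.

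\subsubsection{Schur polynomials}
At $q=0$ and $\mathbf u=\mathbf 0$, part (1) is the numerical form of the results of~\cite{LPP,Sp}. Part (2) is the monotonicity of ratios of Schur polynomials proved by Khare and Tao~\cite{KT}.

\begin{rmk}\label{rmk:mac}
Part (1) is false for Macdonald polynomials with $0<q<t<1$. The coefficient of $x_1^{m-1}x_2$ in $P_{(m)}(x_1,x_2;q,t)$ is
\[
\frac{1-t}{1-q}\left(1+\frac{(t-q)\,q^{m-1}}{1-tq^{m-1}}\right),
\]
which is strictly convex for $m\geq1$. So $P_{(1)}P_{(3)}>P_{(2)}^2$ when $x_2/x_1$ is small and positive. We expect (1) to hold for $0\leq t\leq q<1$, the range between the $q$-Whittaker and Schur cases. Our proof does not cover it, because the Hamiltonian then couples every pair of rows.
\end{rmk}

\section{Measures on partitions}\label{sec:measures}
We now turn Theorem~\ref{thm:main} into statements about probability measures. Put
\[
c_{\lambda'}=\prod_{i\geq1}\frac1{(q;q)_{\lambda_i-\lambda_{i+1}}}.
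\]
The sequence $1/(q;q)_m$ is log-concave, since its consecutive ratios $1/(1-q^{m+1})$ decrease. For either pair~\eqref{eq:pairs}, the gaps of $\nu$ and $\rho$ lie between those of $\lambda$ and $\mu$ and have the same sum. Hence $\lambda\mapsto c_{\lambda'}$, extended by zero outside the set of partitions, is log-concave in the sense of Definition~\ref{def:lc}.

\subsection{$q$-Whittaker measures}
Let $n\leq m$, and take positive variables with $x_iy_j<1$. The Cauchy identity makes
\[
\mathbb M_{x,y}(\lambda)=\prod_{i,j}(x_iy_j;q)_\infty\cdot c_{\lambda'}\,W_\lambda(x_1,\dots,x_n)\,W_\lambda(y_1,\dots,y_m)
\]
a probability measure on partitions with at most $n$ parts~\cite{BC1}.

\begin{thm}\label{thm:measure}
The measure $\mathbb M_{x,y}$ is log-concave, and it is stochastically increasing in each variable. In particular, every row $\lambda_k$ has a log-concave law. Bounded increasing functions of $\lambda$ are positively correlated, also after conditioning on the values of any set of rows.
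\end{thm}
\begin{proof}
The measure is a constant times a product of three log-concave functions. Fixing some rows restricts it to a sublattice, which preserves the lattice condition. By Theorem~\ref{thm:main}(2), raising a variable multiplies the measure by an increasing function of $\lambda$. Stochastic monotonicity follows from the FKG inequality, applied to truncations of this function.
\end{proof}

These conclusions persist for the Plancherel specialisation, which is the limit $y_j=\gamma/m$, $m\to\infty$.

\subsection{$q$-TASEP}
Start particles at $-1,-2,\dots$, give them speeds $\alpha_1,\alpha_2,\ldots>0$, and let $\lambda_i$ be the displacement of the $i$-th particle. Set $\lambda_0=\infty$. In continuous time, $\lambda_i$ increases by one at rate $\alpha_i(1-q^{\lambda_{i-1}-\lambda_i})$.

The geometric version~\cite{BC2} runs in discrete time. In a step with parameter $x$, where $0<\alpha_ix<1$, the particles move independently. If the $i$-th particle has $g$ empty sites ahead of it, it advances by $d$ with probability $(\alpha_ix)^d(\alpha_ix;q)_{g-d}\binom gd_q$.

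\begin{thm}\label{thm:tasep}
For continuous-time $q$-TASEP with arbitrary speeds, the law of $(\lambda_1,\dots,\lambda_N)$ is log-concave for every $N$ and at every time. The same holds for geometric $q$-TASEP after $n$ steps, provided that their parameters $x_1,\dots,x_n$ are admissible for $u_i=\alpha_{i+1}$. This condition is automatic for equal speeds.
\end{thm}
\begin{proof}
The probability of a geometric step from $\mu$ to $\lambda$ is
\[
(\alpha_1x;q)_\infty\,\alpha^{\lambda-\mu}x^{|\lambda|-|\mu|}
\prod_{i\geq1}\frac{(\alpha_{i+1}x;q)_{\mu_i-\lambda_{i+1}}\,(q;q)_{\mu_i-\mu_{i+1}}}{(q;q)_{\lambda_i-\mu_i}\,(q;q)_{\mu_i-\lambda_{i+1}}}
=(\alpha_1x;q)_\infty\,\frac{\alpha^\lambda c_{\lambda'}}{\alpha^\mu c_{\mu'}}\,K_x(\lambda,\mu).
\]
By~\eqref{eq:branch}, the law after $n$ steps is proportional to $\alpha^\lambda c_{\lambda'}\ff_\lambda(x_1,\dots,x_n)$. It is log-concave by Theorem~\ref{thm:main}, and so are its marginals.

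For continuous time, the first $N$ particles do not depend on the others, so we may take $\alpha_i=\alpha_N$ for $i>N$. Their law at time $t$ is the limit of their law after $n$ geometric steps with $x_k=(1-q)t/n$. These parameters are admissible for large $n$, and log-concavity passes to the limit.
\end{proof}

\subsection{A local limit theorem}
Let $0<q<1$, let all speeds equal $1$, and fix $\kappa>1/(1-q)$. By Ferrari and Vet\H o~\cite{FV} and Barraquand~\cite{Ba}, there are explicit constants $f$ and $\sigma>0$ such that
\[
\xi_N=\frac{fN-\lambda_N(\kappa N)}{\sigma N^{1/3}}
\]
converges in law to the GUE Tracy--Widom distribution, whose density we denote by $p_{\mathrm{TW}}$.

\begin{cor}\label{cor:llt}
There is a constant $c>0$ such that
\[
\sup_\xi\ e^{c|\xi|}\,\Big|\sigma N^{1/3}\,\mathbb P(\xi_N=\xi)-p_{\mathrm{TW}}(\xi)\Big|\longrightarrow0,
\]
where $\xi$ runs over the lattice $(fN-\Z)/(\sigma N^{1/3})$. In particular, all moments of $\xi_N$ converge.
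\end{cor}
\begin{proof}
Interpolate the numbers $\sigma N^{1/3}\mathbb P(\xi_N=\xi)$ log-linearly. By Theorem~\ref{thm:tasep}, this gives a log-concave function $g_N$ on $\mathbb R$. The point probabilities are unimodal, so $\int_{-\infty}^yg_N$ differs from $\mathbb P(\xi_N\leq y)$ by at most a constant times the largest of them. This tends to zero, since the limit law has no atoms. After normalisation by factors tending to $1$, the $g_N$ are therefore log-concave densities converging weakly to a continuous density. For such a sequence, $\sup_\xi e^{c|\xi|}|g_N(\xi)-p_{\mathrm{TW}}(\xi)|\to0$ for some $c>0$~\cite[Proposition~2]{CS}.
\end{proof}

\section{The six-vertex model}\label{sec:6v}
The second family of weights in~\cite{GWZ} reduces to six-vertex weights when $uv=q^{-1}$. We now run the maximum principle for the six-vertex model with periodic boundary conditions, where two inequalities suffice.

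\subsection{Height functions}
Take a ring of $L\geq5$ sites carrying $n$ particles, with $0<n<L$. A \emph{height function} is a sequence $\eta\in\Z^\Z$ with $\eta_{i+L}=\eta_i-n$ and $\eta_{i-1}-\eta_i\in\{0,1\}$. The latter difference is the occupation of the site between the bonds $i-1$ and $i$. We identify $\eta$ with $(\eta_0,\dots,\eta_{L-1})\in\Z^L$. Adding $e_i$ changes $\pa\ho$ to $\ho\pa$ across the bond $i$, and subtracting $e_i$ reverses this move.

Height functions form a set $\cD$ as in Section~\ref{sec:tools}. Indeed, if $\eta\leq\eta'$ are distinct, choose $i$ with $\eta_i<\eta_i'$ so as to minimise $\eta_i+in/L$. If $\eta_{i-1}=\eta_i$, then $i-1$ would be a better choice, and if $\eta_{i+1}=\eta_i-1$, then $i+1$ would be. So $\eta+e_i\in\cD$.

On functions invariant under $\eta\mapsto\eta+\one$, define
\[
(\mathrm H\psi)(\eta)=\sum_\epsilon\big(\psi(\eta+\epsilon)-\Delta\,\psi(\eta)\big),
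\]
the sum being over the available moves $\epsilon=\pm e_i$. Up to sign this is the XXZ Hamiltonian, and it commutes with the transfer matrix of the six-vertex model with weights $a,b,c>0$~\cite{Bax}. Its Perron--Frobenius vector $\Omega$ is therefore the leading left and right eigenvector of that matrix. On the infinite cylinder with $n$ paths, a row of vertical edges has law proportional to $\Omega^2$.

\subsection{Two inequalities}
\begin{thm}\label{thm:6v}
Let $\Delta\leq1$. For height functions with $(\nu,\rho)\preceq(\lambda,\mu)$, we have $\Omega(\lambda)\Omega(\mu)\leq\Omega(\nu)\Omega(\rho)$. Hence the measure proportional to $\Omega^2$ on height functions with $\eta_0=0$ is log-concave. In particular, it is positively associated, and the number of particles in any interval has a log-concave law.
\end{thm}
\begin{proof}
Put $\psi=e^{t\mathrm H}1$. After normalisation it converges to $\Omega$, so by Lemma~\ref{lem:squares} it suffices to prove~\eqref{eq:square} for $\psi$. In this proof, $D_\epsilon f(\eta)=f(\eta+\epsilon)-f(\eta)$ and $D_i=D_{e_i}$. Write
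\[
w_\epsilon(\eta)=\frac{\psi(\eta+\epsilon)}{\psi(\eta)},\qquad r_i=w_{e_i},\qquad
E=\partial_t\log\psi=\sum_\epsilon(w_\epsilon-\Delta).
\]
We apply Lemma~\ref{lem:max} to the following inequalities, which hold at $t=0$ because $\Delta\leq1$:
\begin{align*}
&\mathrm{(B')} & r_i(\eta+e_{i-1}+e_i+e_{i+1})+\frac1{r_i(\eta)}-2\Delta&\geq0
&&\text{if $\eta$ reads $\pa\pa\ho\ho$ around the bond $i$,}\\
&\mathrm{(C')} & D_jD_k\log\psi&\geq0
&&\text{if $e_j\neq e_k$ are both available.}
\end{align*}
Applying $\mathrm{(C')}$ along a chain, we see that
\begin{equation}\label{eq:mono}
r_i(\eta)\lesssim r_i(\eta')\qquad\text{if $\eta\leq\eta'$, $\eta_i=\eta_i'$, and $e_i$ is available at $\eta$.}
\end{equation}
Since $w_{-e_i}(\eta)=1/r_i(\eta-e_i)$, the backward ratios are monotone in the opposite direction.

\medskip
\noindent\emph{Propagation of $\mathrm{(C')}$.}
Let $G=D_jD_k\log\psi\approx0$. We split $\dot G=D_jD_kE$ according to the bond $i$ at which the move is made.

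If $i$ is neither equal nor adjacent to $j$ or $k$, its move $\epsilon$, if it has one, is available at all four corners. As in~\eqref{eq:cross},
\[
D_jD_kw_\epsilon\gtrsim(D_jw_\epsilon)(D_kw_\epsilon)/w_\epsilon\gtrsim0,
\]
since the two factors are both $\gtrsim0$ or both $\lesssim0$. The bond $i=j$ contributes $D_k(r_j^{-1}-r_j)\approx0$, and similarly for $i=k$.

If $i$ is adjacent to $j$ but not to $k$, the move $e_j$ either creates a forward move at $i$ or destroys a backward one. The contribution is $(D_kr_i)(\eta+e_j)$ or $-(D_kw_{-e_i})(\eta)$, and both are $\gtrsim0$. The same holds with $j$ and $k$ exchanged.

If $i$ is adjacent to both, then $\eta$ reads $\pa\ho\pa\ho$ around $i$. The contribution is $r_i(\eta+e_j+e_k)+w_{-e_i}(\eta)-2\Delta$, which is $\gtrsim0$ by $\mathrm{(B')}$ at $\eta-e_i$.

\medskip
\noindent\emph{Propagation of $\mathrm{(B')}$.}
Number the three bonds inside the block as $1,2,3$, and put
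\[
\eta^0=\pa\pa\ho\ho,\qquad
\eta^1=\eta^0+e_2=\pa\ho\pa\ho,\qquad
\eta^2=\eta^1+e_1+e_3=\ho\pa\ho\pa,\qquad
\eta^3=\eta^2+e_2=\ho\ho\pa\pa.
\]
Let $r=r_2(\eta^0)$ and $r'=r_2(\eta^2)$, and suppose that $G=r'+r^{-1}-2\Delta\approx0$. Then
\[
\dot G=r'\big(E(\eta^3)-E(\eta^2)\big)+r^{-1}\big(E(\eta^0)-E(\eta^1)\big).
\]

A move $\epsilon$ that does not touch the block contributes
\[
w_\epsilon(\eta^2)\,D_\epsilon r'+w_\epsilon(\eta^1)\,D_\epsilon(r^{-1})
=w_\epsilon(\eta^1)\,D_\epsilon G+\big(w_\epsilon(\eta^2)-w_\epsilon(\eta^1)\big)D_\epsilon r'\gtrsim0.
\]
Here $D_\epsilon G\gtrsim0$ by $\mathrm{(B')}$, and the factors of the last product have the same sign by~\eqref{eq:mono}. Each of the boundary bonds $0$ and $4$ carries either a forward move at $\eta^2$ and $\eta^3$ only, or a backward move at $\eta^0$ and $\eta^1$ only. In both cases its contribution is $\gtrsim0$, again by~\eqref{eq:mono}.

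For the three inner bonds, put
\[
\alpha_1=r_1(\eta^1),\qquad \beta_1=r_1(\eta^1+e_3),\qquad
\alpha_3=r_3(\eta^1),\qquad \beta_3=r_3(\eta^1+e_1).
\]
Their contribution is
\begin{multline}\label{eq:inner}
r'\Big(\frac1{r'}+2\Delta-r'-\frac1{\beta_1}-\frac1{\beta_3}\Big)
+\frac1r\Big(r+2\Delta-\frac1r-\alpha_1-\alpha_3\Big)\\
\approx\sum_{i=1,3}\Big(1+\frac{r'}r-\frac{r'}{\beta_i}-\frac{\alpha_i}r\Big)
=\sum_{i=1,3}\Big(\frac{(r-\beta_i)(\beta_i-r')}{r\beta_i}+\frac{\beta_i-\alpha_i}r\Big).
\end{multline}
It remains to check that $r'\lesssim\alpha_i\lesssim\beta_i\lesssim r$. The middle inequality is $\mathrm{(C')}$. For the others, we use the invariance of $\psi$ under the rotation $(R\eta)_i=\eta_{i-1}$, which satisfies $R\eta\geq\eta$. We have $\eta^1+e_1\leq R\eta^0$, with equality at the bond $3$, and $\eta^2\leq R\eta^1$, with equality at the bond $2$. So~\eqref{eq:mono} gives $\beta_3\lesssim r$ and $r'\lesssim\alpha_1$. Using the map $\eta\mapsto R^{-1}\eta+\one$ in place of $R$ gives $\beta_1\lesssim r$ and $r'\lesssim\alpha_3$. Thus~\eqref{eq:inner} is $\gtrsim0$, and Lemma~\ref{lem:max} applies.
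\end{proof}

\begin{ex}
Let $n=2$ and $\Delta>1$. As a function of the distance $d$ between the particles, $\Omega=\cosh k(d-L/2)$, where $k>0$ solves $\cosh(kL/2)=\Delta\cosh k(L/2-1)$. This is strictly log-convex in $d$, so~\eqref{eq:square} fails. The condition $\Delta\leq1$ is therefore sharp.
\end{ex}

\appendix
\section{Proof of Proposition~\ref{prop:eigen}}\label{sec:app}
Write $\HH_n$ for the Hamiltonian on $\cS_n$, with arbitrary parameters $u_1,\dots,u_n$. The case $n=1$ is immediate. By~\eqref{eq:branch} and induction, it suffices to prove the matrix identity
\begin{equation}\label{eq:inter}
\HH_nK_x-K_x\HH_{n-1}=(x^{-1}-u_n)\,K_x.
\end{equation}
Fix $\lambda\in\cS_n$ and $\mu\in\cS_{n-1}$. Put $A_i=q^{\lambda_i-\mu_i}$ and $B_i=q^{\mu_i-\lambda_{i+1}}$ for $i<n$, and $A_n=0$. Then $b_i(\lambda)=A_iB_i$ and $b_i(\mu)=B_iA_{i+1}$ for $i<n$. The shift operators contribute $\sum_{i\leq n}X_i-\sum_{i<n}Y_i$ to the $(\lambda,\mu)$ entry of the left side of~\eqref{eq:inter}, where
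\[
X_i=\big(1-b_i(\lambda)\big)K_x(\lambda-e_i,\mu),\qquad
Y_i=\big(1-q\,b_i(\mu)\big)K_x(\lambda,\mu+e_i).
\]

Suppose that $\lambda$ and $\mu$ interlace, and write $K=K_x(\lambda,\mu)$. Formula~\eqref{eq:kernel} gives $X_1=x^{-1}(1-A_1)K$, and
\begin{align*}
X_{i+1}&=\frac{x^{-1}-u_iB_i}{1-qB_i}\,(1-A_{i+1})(1-qA_iB_i)\,K,\\
Y_i&=\frac{x^{-1}-u_iB_i}{1-qB_i}\,(1-A_i)(1-qB_iA_{i+1})\,K.
\end{align*}
Hence $X_{i+1}-Y_i=(x^{-1}-u_iB_i)(A_i-A_{i+1})K$. Summing over $i$,
\[
\sum_{i\leq n}X_i-\sum_{i<n}Y_i=\Big(x^{-1}-\sum_{i<n}u_i\big(b_i(\lambda)-b_i(\mu)\big)\Big)K.
\]
The diagonal parts of the two Hamiltonians contribute $\big(-u_n+\sum_{i<n}u_i(b_i(\lambda)-b_i(\mu))\big)K$. The total is $(x^{-1}-u_n)K$, as required.

If $\lambda$ and $\mu$ do not interlace, then $K=0$. All the $X_i$ and $Y_i$ vanish too, unless the only violation is $\mu_i=\lambda_{i+1}-1$ for a single $i$. In that case only $X_{i+1}$ and $Y_i$ survive, and the $i$-th factor of~\eqref{eq:kernel} equals $1$ in both. If $i=n-1$, they are plainly equal. If $i<n-1$, comparing the $(i+1)$-st factors gives
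\[
X_{i+1}=(1-A_{i+1})\,K_x(\lambda,\mu+e_i).
\]
This equals $Y_i$, because $qB_i=1$. So~\eqref{eq:inter} holds in every case. \qed

\end{document}
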